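\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{{\bf Vanishing corrections for cover times on regular trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
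We study the cover time of the $b$-ary tree of depth $n$ beyond its limit law. With $c=\sqrt{2\log b}$, we prove that the law of $\sqrt{\tcov/|E|}$, centered by
$$cn-\frac{\log n}{c}-\frac{2\sqrt{2\pi}}{c^2\sqrt n}+\frac{11-12\log 2}{2c^3}\,\frac{\log n}{n}\,,$$
is within $O(1/n)$ of its limit in Kolmogorov distance, and that no centering achieves $o(1/n)$. We also determine the expected cover time up to an additive error $O(|E|)$.
\end{abstract}

\section{Introduction}

The cover time $\tcov$ of a finite graph is the first time by which a random walk has been at all of its vertices. Ding, Lee and Peres \cite{DLP} expressed its mean, up to a universal factor, through the maximum of the Gaussian free field (GFF). Finer results are available only for particular graphs, and regular trees are the basic example in which the local times are strongly correlated. For these trees Aldous \cite{Aldous} found the leading order, and Bramson and Zeitouni \cite{BZ} proved tightness of the normalized cover time around its median. On the binary tree of depth $n$, Ding and Zeitouni \cite{DZ} computed the logarithmic correction to $\sqrt{\tcov/|E|}$, with an error $O((\log\log n)^8)$, and found that it is not the one of the GFF. Belius, Rosen and Zeitouni \cite{BRZ} reduced the error to $O(1)$. Convergence in law was then proved by Cortines, Louidor and Saglietti \cite{CLS}, and by a different method by Dembo, Rosen and Zeitouni \cite{DRZ}. Limit laws have since been obtained for biased walks on Galton--Watson trees \cite{Bai} and in two dimensions \cite{LS,Zhou,DRZ26}. To our knowledge, no rate of convergence was known for the tree.

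More is known for the Fisher--KPP equation, which governs the maximum of branching Brownian motion. Ebert and van Saarloos \cite{EvS} predicted a correction of order $t^{-1/2}$ to the position of the front, and this was proved by Nolen, Roquejoffre and Ryzhik \cite{NRR}. A further term of order $t^{-1}\log t$ was predicted by Berestycki, Brunet and Derrida \cite{BBD} and proved by Graham \cite{Graham}, who also showed that at order $1/t$ the solution is no longer a shifted traveling wave. In this paper we reach the same precision for the cover time.

Fix $b\geq2$, and let $T=(V,E)$ be the tree of height $n$ with root $\rho$ in which every vertex above level $n$ has $b$ children. Write $V_k$ for its $k$-th level. Let $(X_s)$ be the continuous-time simple random walk on $T$ started at $\rho$, with holding times of mean one. Put $c=\sqrt{2\log b}$ and
\begin{equation}\label{eq-mn}
m_n=cn-\frac{\log n}{c}-\frac{2\sqrt{2\pi}}{c^2\sqrt n}+\frac{11-12\log 2}{2c^3}\,\frac{\log n}{n}\,,
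\qquad H_n(r)=\P\Big(\sqrt{\tfrac{\tcov}{|E|}}\leq r\Big)\,.
\end{equation}
The limit law is described by the GFF $\{\eta_v\}$ on the infinite $b$-ary tree, where $\eta_v$ is the sum of i.i.d.\ standard Gaussian edge weights between $\rho$ and $v$. Define the almost sure limits
$$Z=\lim_{k\to\infty}\sum_{v\in V_k}(ck+\eta_v)\,\mathrm e^{-c(ck+\eta_v)}\,,\qquad
\bar\eta=\lim_{k\to\infty}\bar\eta_k\,,\quad\mbox{where }\ \bar\eta_k=b^{-k}\sum_{v\in V_k}\eta_v\,.$$
Our main result is as follows.

\begin{theorem}\label{thm-main}
There are constants $\lambda,C>0$, depending only on $b$, such that with
$F(y)=\E\exp(-\lambda Z\mathrm e^{c\bar\eta}\mathrm e^{-cy})$ we have, for all $n\geq1$,
\begin{equation}\label{eq-main}
\sup_{y\in\R}\,|H_n(m_n+y)-F(y)|\leq \frac Cn\,.
\end{equation}
This rate cannot be improved by any other centering:
\begin{equation}\label{eq-optimal}
\liminf_{n\to\infty}\ n\cdot\inf_{a\in\R}\,\sup_{y\in\R}\,|H_n(a+y)-F(y)|>0\,.
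\end{equation}
\end{theorem}

For $b=2$, the statement that the left side of \eqref{eq-main} tends to zero is the limit theorem of \cite{CLS,DRZ}, which our proof does not use. As in those works, $\lambda$ is not explicit. By \eqref{eq-main}, each fixed quantile of $\sqrt{\tcov/|E|}$ equals $m_n$ plus a constant, up to $O(1/n)$, and the usual centering $cn-c^{-1}\log n$ gives a rate of exact order $n^{-1/2}$. The fluctuations of $\tcov$ are of order $n|E|$, but we can locate its mean to within the order of the commute time across one edge.

\begin{theorem}\label{thm-mean}
Let $\bar y=\int y\,dF(y)$. Then
$$\frac{\E\tcov}{|E|}=c^2n^2-2n\log n+2c\bar y\,n-\frac{4\sqrt{2\pi}}{c}\sqrt n+\frac{\log^2n}{c^2}
+\Big(\frac{11-12\log2}{c^2}-\frac{2\bar y}{c}\Big)\log n+O(1)\,.$$
\end{theorem}

Both theorems also hold in discrete time, since $\tcov$ is a sum of independent standard exponential variables, one for each of the (at least $|E|$) steps needed to cover the tree.

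It is instructive to compare \eqref{eq-mn} with the Gaussian picture. For branching Brownian motion with unit variance and binary branching at rate $\log b$, a rescaling of \cite{NRR,Graham} places the front at time $n$, up to an additive constant, at
$$cn-\frac{3\log n}{2c}-\frac{3\sqrt{2\pi}}{c^2\sqrt n}+\frac{9(5-6\log 2)}{4c^3}\,\frac{\log n}{n}+O\Big(\frac1n\Big)\,.$$
So the discrepancy found in \cite{DZ} persists in both of the vanishing terms.

The proof goes through local times. With $d_v$ the degree of $v$, let
$$L^v_s=\frac1{d_v}\int_0^s\one_{\{X_u=v\}}\,du\,,\qquad \tau(t)=\inf\{s\geq0:L^\rho_s\geq t\}\,,\qquad u_n(x)=\P\big(\tcov>\tau(x^2/2)\big)\,.$$
The main step toward Theorems \ref{thm-main} and \ref{thm-mean} is the following estimate.

\begin{theorem}\label{thm-inverse}
With $\lambda$ as in Theorem \ref{thm-main}, for all large $n$ and all $y\geq-m_n$,
$$\big|1-u_n(m_n+y)-\E\exp(-\lambda Z\mathrm e^{-cy})\big|\leq \frac Cn\,\mathrm e^{-|y|}\,.$$
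\end{theorem}

The functions $u_n$ satisfy a nonlinear recursion of the type studied in \cite{BZ}. In Section \ref{sec-approx} we build an approximate solution by gluing a traveling wave to a diffusive profile. This strategy, the form of the profile, and the choice of the additive constant through a first moment condition are taken from \cite{NRR,Graham}. Our recursion is discrete in time and is not translation invariant, and in Section \ref{sec-stab} we prove stability by a reflection and moment argument. In Section \ref{sec-real} we pass to real time. As in \cite{CLS,DRZ}, we read the elapsed time from the first few levels of the tree. To keep the error of order $1/n$, we replace the stopping times used there by an exact identity and a telescoping sum over levels.

\medskip
\noindent{\bf Notation and convention:} The letter $C$ stands for constants that do not depend on $n$, and $n$ is always large enough. We write $\tO(n^{-a})$ for $O(n^{-a}\log^Cn)$, and $z_+=\max(z,0)$. The centered Gaussian density of variance $t$ is $p_t$, with $p=p_1$ and $Gf=p*f$, and $N$ is a standard Gaussian variable. Note that $\mathrm e^{c^2/2}=b$ and $c>1$.

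\section{An approximate solution}\label{sec-approx}

In this section we write down the recursion for $u_n$, and construct functions that solve it up to the small error given in Proposition \ref{prop-residual}.

\subsection{The recursion}

Under $\P_x$, let $R_v=(2L^v_{\tau(x^2/2)})^{1/2}$. Given that the local time at a vertex is $t$, the subtrees of its children are independent, and the local time at each child is a sum of a Poisson$(t)$ number of standard exponential variables (see \cite[Section 2]{DZ}). Thus $\{R_v\}$ is a tree-indexed Markov chain with $R_\rho=x$. Its kernel $P$ has an atom $\mathrm e^{-x^2/2}$ at $0$, and on $x'>0$ it has the density
\begin{equation}\label{eq-kernel}
P(x,x')=x\,\mathrm e^{-(x^2+x'^2)/2}I_1(xx')=\sqrt{x/x'}\;\theta(xx')\,p(x-x')\,,\qquad \theta(r)=\sqrt{2\pi r}\,\mathrm e^{-r}I_1(r)\,.
\end{equation}
We set $P(x,x')=0$ for $x'\leq 0$. This is the time-one kernel of the $0$-dimensional Bessel process \cite[Chapter XI]{RY}, a connection also used in \cite{BRZ,DRZ}. The formula $I_1(r)=\frac r\pi\int_{-1}^1\sqrt{1-s^2}\,\mathrm e^{rs}ds$ and the standard expansion of $I_1$ \cite{AS} give
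\begin{equation}\label{eq-theta}
0\leq\theta\leq1\,,\qquad \theta(r)=1-\tfrac{3}{8r}+O(r^{-2})\quad\mbox{as } r\to\infty\,.
\end{equation}

\begin{lemma}\label{lem-kernel}
For $x\geq0$, $x'\in\R$ and $i=0,1$, we have
$\big|\partial_x^i\big(P(x,x')-p(x-x')\big)\big|\leq\frac{C}{1+x}\,\mathrm e^{-(x-x')^2/4}$.
\end{lemma}
\begin{proof}
For $x'>0$ we have $\partial_xP=x\mathrm e^{-(x^2+x'^2)/2}(x'I_0(xx')-xI_1(xx'))$. If $x\geq1$ and $|x-x'|\leq x/2$, use $I_\nu(r)=\mathrm e^r(2\pi r)^{-1/2}(1+O(1/r))$ for $\nu=0,1$. Otherwise, bound the two kernels separately, using $I_\nu(r)\leq\mathrm e^r$.
\end{proof}

Let $g(w)=1-(1-w)^b$ on $[0,1]$, and extend it by $g(w)=bw$ for $w\leq0$ and $g(w)=1$ for $w\geq1$. Then $g$ is concave and nondecreasing, and $g'$ is Lipschitz. With $u_0=\one_{\{0\}}$ and $w_n=Pu_{n-1}$, conditioning on the first level gives
\begin{equation}\label{eq-recursion}
u_n=g(w_n)\,,\qquad w_{n+1}=Pg(w_n)\,.
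\end{equation}
The functions $u_n$ and $w_n$ are positive, nonincreasing and equal to $1$ at $0$. We set them equal to $1$ on the negative half-line. A given leaf has zero local time with probability $\mathrm e^{-x^2/2n}$, so a union bound yields
\begin{equation}\label{eq-union}
w_n(cn+y)\leq \mathrm e^{-cy-y^2/2n}\quad\mbox{for } y\geq-cn\,.
\end{equation}

The linear part of \eqref{eq-recursion} becomes close to $G$ after a conjugation. Define
$$J_nf(y)=\one_{\{x>0\}}\,x^{-1/2}\mathrm e^{cy}f(x)\,,\quad x=cn+y\,,\qquad G_nf(y)=\int p(y-y')\,\theta(xx')f(y')\,dy'\,.$$
In the definition of $G_n$ we take $x=c(n+1)+y$ and $x'=cn+y'$, and we read $\theta(xx')$ as $0$ unless $x,x'>0$. By \eqref{eq-kernel},
\begin{equation}\label{eq-conj}
J_{n+1}Pf=b^{-1}G_nJ_nf+f(0)\,J_{n+1}\big(\mathrm e^{-x^2/2}\big)\,.
\end{equation}

\subsection{The traveling wave}

We use the following known facts on the derivative martingale \cite{DL,BK,Aidekon}. Its limit $Z$ is almost surely positive and finite. For every $k$,
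\begin{equation}\label{eq-Z}
Z=\sum_{v\in V_k}\mathrm e^{-c(ck+\eta_v)}Z_v\,,
\end{equation}
where the $Z_v$ are i.i.d.\ copies of $Z$, independent of the first $k$ levels. Finally, $1-\E\mathrm e^{-sZ}=O(s\log(1/s))$ as $s\downarrow0$. For $\lambda_0>0$, put
$$\Phi(z)=1-\E\exp(-\lambda_0Z\mathrm e^{-cz})\,,\qquad \phi(z)=\E\,\Phi(z+c+N)\,.$$
By \eqref{eq-Z} we have $\Phi=g(\phi)$, so that $\phi\leq\Phi\leq b\phi$. Both functions decrease from $1$ to $0$. Differentiating under the expectation shows that $|\Phi'|+|\Phi''|\leq C\Phi$ and $|\phi'|\leq C\phi$. Let $S(w)=w-g(w)/b$, $\psi(z)=\mathrm e^{cz}\phi(z)$ and $\sigma(z)=\mathrm e^{cz}S(\phi(z))$. The equation $\phi(z)=\E g(\phi(z+c+N))$ then reads
\begin{equation}\label{eq-wave}
\psi=G(\psi-\sigma)\,.
\end{equation}

\begin{lemma}\label{lem-wave}
One can choose $\lambda_0$ so that, for some $A>0$ and all $z\in\R$,
$$\psi_0(z):=\psi(z)-Az_+=O(\mathrm e^{-|z|/2})\,,\qquad 1-\phi(z)\leq C\mathrm e^{2z}\,.$$
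\end{lemma}
\begin{proof}
We know that $\psi\leq C(1+z_+)$, that $\psi\leq \mathrm e^{cz}$, and that $0\leq S(w)\leq Cw^2$. Hence the transform $\hat\psi(s)=\int\mathrm e^{-sz}\psi(z)dz$ converges for $0<\Re s<c$, and $\hat\sigma$ is analytic and bounded for $|\Re s|\leq 1$. By \eqref{eq-wave},
$$\hat\psi(s)=\frac{\mathrm e^{s^2/2}\,\hat\sigma(s)}{\mathrm e^{s^2/2}-1}\,.$$
In the strip $|\Re s|\leq1$, the right side has Gaussian decay in the imaginary direction, and its only pole is a double pole at $0$. Moving the inversion contour to $\Re s=-1/2$ gives $\psi(z)=Az+B+O(\mathrm e^{-z/2})$, with $A=2\int\sigma>0$. Changing $\lambda_0$ translates $\phi$, and so we can arrange that $B=0$. For $z\leq 0$, use $\psi\leq\mathrm e^{cz}$.

Next, $\bar\phi=1-\phi$ satisfies $\bar\phi(z)=\E\bar\phi(z+c+N)^b$. Given $\delta>0$, there is $K$ such that $\bar\phi(z)^b\leq\delta\bar\phi(z)+\mathrm e^{2(z+K)}$ for all $z$. Choose $\delta$ with $\delta\,\E\mathrm e^{2(c+N)}\leq1/2$ and iterate.
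\end{proof}

We fix this $\lambda_0$ from now on. In particular, $\Phi(z)\asymp\phi(z)\asymp(1+z)\mathrm e^{-cz}$ for $z\geq0$.

\subsection{The profile ahead of the front}

Let $\mu_*\in\R$ be a parameter, which will be chosen in Section \ref{sec-stab}. Until then, constants may depend on it. With $m_t$ given by \eqref{eq-mn} for real $t$, set
$$x_t=m_t+\mu_*\,,\qquad \mu_t=x_t-ct\,,\qquad a_t=\frac{\mathrm e^{c\mu_t}}{\sqrt{x_t}}\asymp t^{-3/2}\,,\qquad \beta=\frac{A\mathrm e^{c\mu_*}}{\sqrt c}\,.$$
The next lemma is where the coefficients in \eqref{eq-mn} come from.

\begin{lemma}\label{lem-outer}
There is a smooth function $\Psi(t,z)$, defined for large $t$ and $z\in\R$, such that:
\begin{enumerate}
\item[(a)] $|\partial_z^i\Psi|\leq Ct^{-1-i/2}\mathrm e^{-z/\sqrt t}$ for $0\leq i\leq4$, and $t\Psi(t,\xi\sqrt t)\to\beta\xi\mathrm e^{-\xi^2/2}$ as $t\to\infty$;
\item[(b)] $\partial_t\Psi-\frac12\partial_z^2\Psi-\frac{d\mu_t}{dt}\,\partial_z\Psi+\frac{3}{8c^2t^2}\Psi=O\big(t^{-7/2}(\log t)\,\mathrm e^{-z/\sqrt t}\big)$;
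\item[(c)] at $z=0$ we have $\Psi=0$, $\partial_z\Psi=Aa_t(1+O(1/t))$, $\partial_z^2\Psi=O(a_t/t)$ and $\partial_z^3\Psi\sim-3Aa_t/t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\nu\geq0$, consider the real functions
$$e_\nu(\xi)=\frac1{i\sqrt{2\pi}}\int_{1-i\infty}^{1+i\infty}q^\nu\mathrm e^{q^2/2-q\xi}\,dq\,,$$
and denote derivatives in $\nu$ by dots. These functions and all their derivatives are $O(\mathrm e^{-\xi})$ on $\R$. We have $e_0=\mathrm e^{-\xi^2/2}$ and $e_\nu'=-e_{\nu+1}$. Let $\cA_\kappa f=\frac12f''+\frac\xi2f'+\kappa f$. Integration by parts gives $\cA_\kappa e_\nu=(\kappa-\frac{\nu+1}2)e_\nu$. Differentiating in $\nu$, we get
\begin{equation}\label{eq-A}
\cA_{3/2}\dot e_2=-\tfrac12e_2\,,\qquad \cA_2\dot e_3=-\tfrac12e_3\,,\qquad\cA_2\ddot e_3=-\dot e_3\,.
\end{equation}
Moving the contour to the imaginary axis gives $e_\nu(0)=\pi^{-1/2}2^{\nu/2}\cos(\frac{\pi\nu}2)\Gamma(\frac{\nu+1}2)$. So, with $\gamma$ denoting Euler's constant, $e_2(0)=-1$, $e_3(0)=0$ and
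$$\dot e_2(0)=-\tfrac12(2-\gamma-\log2)\,,\qquad \dot e_3(0)=\sqrt{2\pi}\,,\qquad\ddot e_3(0)=\sqrt{2\pi}\,(1-\gamma+\log2)\,.$$
Define
\begin{align*}
f_0&=e_1\,, & f_1&=\tfrac1c\big(2\dot e_2-(2-\gamma-\log2)e_2\big)\,,\\
f_2&=-\tfrac{2(1-\log2)}{c^2}\,e_3\,, & f_3&=\tfrac2{c^2}\big(\ddot e_3+(\gamma-\log2)\dot e_3+\sqrt{2\pi}\,e_2\big)\,.
\end{align*}
All four functions vanish at $0$, and by \eqref{eq-A} they satisfy
\begin{equation}\label{eq-odes}
\cA_1f_0=0\,,\qquad\cA_{3/2}f_1=\tfrac1cf_0'\,,\qquad\cA_2f_2=0\,,\qquad\cA_2f_3=f_2+\tfrac1cf_1'-\tfrac{\sqrt{2\pi}}{c^2}f_0'\,.
\end{equation}
With $\xi=z/\sqrt t$, we take
$$\Psi(t,z)=\beta\,\mathrm e^{3/(8c^2t)}\Big(\frac{f_0(\xi)}{t}+\frac{f_1(\xi)}{t^{3/2}}+\frac{f_2(\xi)\log t+f_3(\xi)}{t^2}\Big)\,.$$
Part (a) is clear. For (b), the exponential prefactor accounts for the zeroth order term. Moreover,
$$(\partial_t-\tfrac12\partial_z^2)\big[t^{-\kappa}f(\xi)\big]=-t^{-\kappa-1}\cA_\kappa f(\xi)\,,\qquad\frac{d\mu_t}{dt}=-\frac1{ct}+\frac{\sqrt{2\pi}}{c^2t^{3/2}}+O\Big(\frac{\log t}{t^2}\Big)\,.$$
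The four equations \eqref{eq-odes} thus cancel the terms of orders $t^{-2}$, $t^{-5/2}$, $t^{-3}\log t$ and $t^{-3}$. For (c), expanding $a_t$ gives
$$Aa_t=\beta t^{-3/2}\Big(1-\frac{2\sqrt{2\pi}}{c\sqrt t}+\frac{6(1-\log2)}{c^2}\,\frac{\log t}{t}+O\Big(\frac1t\Big)\Big)\,.$$
The three coefficients in the bracket are $f_0'(0)$, $f_1'(0)$ and $f_2'(0)$. Finally, $f_0''(0)=0$ and $f_0'''(0)=-3$.
\end{proof}

\subsection{The residual}

At time $n$ we use the three coordinates $x$, $y=x-cn$ and $z=x-x_n=y-\mu_n$. Thus $J_nf=a_n\sqrt{x_n/x}\,\mathrm e^{cz}f$ for $x>0$. Define $\tw_n(x)=1$ for $0\leq x\leq1$, and
\begin{equation}\label{eq-tw}
\tw_n(x)=\phi(z)+\one_{\{z>0\}}\,\mathrm e^{-cz}\Big(\sqrt{\frac x{x_n}}\,\frac{\Psi(n,z)}{a_n}-Az\Big)\quad\mbox{for }x>1\,.
\end{equation}
Taylor's formula and Lemma \ref{lem-outer} give
\begin{align}
|\Psi(n,z)-Aa_nz|&\leq Cn^{-5/2}(1+|z|)^3\,\mathrm e^{(-z)_+/\sqrt n}&&\mbox{for } z\in\R\,,\label{eq-taylor}\\
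|\tw_n(x)-\phi(z)|&\leq Cn^{-1}(1+z)^3\mathrm e^{-cz}&&\mbox{for }z\geq0\,.\label{eq-tw-phi}
\end{align}
Writing $\Psi_n^+(y)=\Psi(n,z)\one_{\{z>0\}}$, we also have
\begin{equation}\label{eq-Jtw}
J_n\tw_n=\Psi_n^++a_n\sqrt{x_n/x}\;\psi_0(z)\quad\mbox{for }x>1\,.
\end{equation}

\begin{prop}\label{prop-residual}
The residual $\cR_n=J_{n+1}\big(\tw_{n+1}-Pg(\tw_n)\big)$ satisfies
$$|\cR_n(y)|\leq C\cE_n(y-\mu_n)\,,\quad\mbox{where}\quad\cE_n(z)=n^{-5/2}\mathrm e^{-|z|/4}+n^{-7/2}(\log n)\,\mathrm e^{-|z|/(2\sqrt n)}\,.$$
\end{prop}
\begin{proof}
Let $(x,y,z)$ be the coordinates at time $n+1$, and $(x',y',z')$ those at time $n$. Then $y-y'=z-z'+O(1/n)$ and $a_{n+1}=a_n(1+O(1/n))$. We will use that shifting the argument of $p(s)$ by $O(1/n)$ changes it by $O(n^{-1}\mathrm e^{-s^2/4})$.

Suppose first that $0<x\leq x_n/2$. Since $\tw_n$ is bounded, $\tw_n=1$ on $[0,1]$, and $P(x,\cdot)$ gives mass at most $x^2$ to $(0,\infty)$, we have $|\tw_{n+1}-Pg(\tw_n)|\leq C\min(1,x^2)$. So $|\cR_n|\leq C\mathrm e^{cz}$, which suffices because $z\leq-n/2$.

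Now let $x>x_n/2$. The atom in \eqref{eq-conj} is negligible, so
$$\cR_n=J_{n+1}\tw_{n+1}-G_nJ_n\tw_n+G_nJ_nS(\tw_n)+O(\cE_n)\,.$$
We begin with the terms that are localized at the front. For $x'\geq x_n/4$, by \eqref{eq-Jtw}, \eqref{eq-tw-phi} and $|S'(w)|\leq C|w|$,
$$J_n\tw_n-\Psi_n^+=a_n\psi_0(z')+O(n^{-5/2}\mathrm e^{-|z'|/4})\,,\qquad J_nS(\tw_n)=a_n\sigma(z')+O(n^{-5/2}\mathrm e^{-|z'|/4})\,,$$
and $\theta(xx')=1+O(n^{-2})$. On $x'<x_n/4$, the functions above are $O(\mathrm e^{-|z'|/2}(1+|x'|^{-1/2}))$ with $|z'|\geq n/2$, and this region contributes $O(\cE_n)$. Therefore
\begin{equation}\label{eq-res1}
\cR_n=\Psi_{n+1}^+-G_n\Psi_n^++a_n\big(\psi_0-G\psi_0+G\sigma\big)(z)+O(\cE_n)\,.
\end{equation}

Put $\kappa_n=\exp(-\int_n^{n+1}\frac{3\,dt}{8c^2t^2})$. For $z'>0$, \eqref{eq-theta} gives $\theta(xx')=\kappa_n+O(n^{-3}(\log n+|z|+z'))$. Hence $G_n\Psi_n^+=\kappa_nG\Psi_n^++O(\cE_n)$ by Lemma \ref{lem-outer}(a). Let $\ell(z)=z_+$. If $z\leq0$, then $\Psi_{n+1}^+=0$, and \eqref{eq-taylor} gives $\kappa_nG\Psi_n^+=Aa_nG\ell(z)+O(\cE_n)$. If $z>0$, then Lemma \ref{lem-outer}(b) and Duhamel's formula on $[n,n+1]$ give
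$$\Psi_{n+1}^+(y)=\kappa_n\int_\R p(y-y')\Psi(n,z')\,dy'+O(\cE_n)\,.$$
By \eqref{eq-taylor}, the part $z'<0$ of this integral contributes $Aa_n(z-G\ell(z))+O(\cE_n)$. So in both cases
$$\Psi_{n+1}^+-G_n\Psi_n^+=Aa_n(\ell-G\ell)(z)+O(\cE_n)\,.$$
Insert this in \eqref{eq-res1}. Since $\psi=\psi_0+A\ell$, the main terms add up to $a_n(\psi-G\psi+G\sigma)$, which vanishes by \eqref{eq-wave}.
\end{proof}

\section{Stability}\label{sec-stab}

The goal of this section is the next theorem. Its first part is Theorem \ref{thm-inverse}, with $\lambda=\lambda_0\mathrm e^{c\mu_*}$.

\begin{theorem}\label{thm-front}
There is a choice of $\mu_*$ for which the following hold.
\begin{enumerate}
\item[(a)] $|u_n(x_n+z)-\Phi(z)|\leq Cn^{-1}\mathrm e^{-|z|}$ for all $z\in\R$.
\item[(b)] $|u_n(x_n+z)-\Phi(z)|+|u_n'(x_n+z)-\Phi'(z)|\leq Cn^{-1}(1+z_+)^2\,\Phi(z)$ for $z\geq-n/2$.
\item[(c)] $\liminf_{n}n\big(\Phi(z)-u_n(x_n+z)\big)\geq\frac13z^2\Phi(z)$ for every sufficiently large $z$.
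\end{enumerate}
\end{theorem}

Let $D_n=J_n(w_n-\tw_n)$. Since $w_n(0)=\tw_n(0)$, equations \eqref{eq-recursion} and \eqref{eq-conj} give the linear equation
\begin{equation}\label{eq-linear}
D_{n+1}=G_n(Q_nD_n)-\cR_n\,,\qquad Q_n=\frac1b\int_0^1g'\big(sw_n+(1-s)\tw_n\big)\,ds\in[0,1]\,.
\end{equation}
For $z\leq0$ we have $\tw_n\geq\phi(0)$. Concavity of $g$ and $w_n\geq0$ then give
\begin{equation}\label{eq-Qleft}
Q_n\leq\frac{g(\tw_n)}{b\tw_n}\leq\frac{g(\phi(0))}{b\phi(0)}=:1-\delta<1\quad\mbox{for }z\leq0\,.
\end{equation}
On the other side, \eqref{eq-union} and \eqref{eq-tw-phi} give
\begin{equation}\label{eq-Qright}
1-Q_n\leq C(w_n+|\tw_n|)\leq n^{-2}\quad\mbox{for }z\geq\log^2n\,.
\end{equation}
So \eqref{eq-linear} describes a Gaussian random walk that is softly killed behind the front.

\subsection{A killed random walk}

Let $(W_i)$ be a random walk with standard Gaussian steps. We recall the standard bound \cite{Kozlov}
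\begin{equation}\label{eq-ballot}
\P(W_1>0,\ldots,W_j>0\mid W_0=y)\leq C(1+y_+)j^{-1/2}\,.
\end{equation}

\begin{lemma}\label{lem-killed}
Let $\cK f=G\big((1-\delta\one_{(-\infty,0]})f\big)$, and let $\cK^j(y,y')$ be the kernel of its $j$-th power. For $j\geq1$,
$$\int\cK^j(y,y')\,dy'\leq C\,\frac{1+y_+}{j^{1/2}}\,,\qquad\cK^j(y,y')\leq C\,\frac{(1+y_+)(1+y'_+)}{j^{3/2}}\,.$$
\end{lemma}
\begin{proof}
The integral equals $\E(1-\delta)^{\mathcal N}$, where $W_0=y$ and $\mathcal N=\#\{1\leq i\leq j:W_i\leq0\}$. If $\mathcal N<l$, then one of the first $l$ waiting times for a visit to $(-\infty,0]$ exceeds $j/l$. By \eqref{eq-ballot}, this has probability at most $C(l+y_+)\sqrt{l/j}$. Summing against $(1-\delta)^{l-1}$ proves the first bound. In the same way, $\int\cK^j(y,y')\,dy\leq C(1+y'_+)j^{-1/2}$. The second bound is trivial for $j\leq2$. For $j\geq3$, split $\cK^j$ into three powers of comparable size, bound the middle kernel by $Cj^{-1/2}$, and apply the two integral bounds to the outer ones.
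\end{proof}

\subsection{Improving the rate}

With $z=y-\mu_n$, define
$$\|f\|_n=\sqrt n\int|f(y)|\Big(1+\frac{|z|}{\sqrt n}\Big)^5dy\,,\qquad M_1(n)=\int zD_n\,dy\,,\qquad M_3(n)=\int(z^3-3nz)D_n\,dy\,.$$
The next lemma says that the two moments are almost conserved and that they control the norm.

\begin{lemma}\label{lem-boot}
Suppose that $\|D_n\|_n=O(n^{-\alpha})$ for some $\alpha\in[-\frac12,1]$. Then, with $m=\lfloor n^{3/4}\rfloor$,
\begin{align}
|D_n(y)|&\leq C(1+z_+)\,n^{-3/2-\alpha}\,,\label{eq-point}\\
|M_1(n+1)-M_1(n)|+n^{-1}|M_3(n+1)-M_3(n)|&\leq Cn^{-3/2-\alpha}\log^6n\,,\label{eq-moments}\\
\|D_n\|_n&\leq C\big(|M_1(m)|+n^{-1}|M_3(m)|+m^{-1/2-\alpha}\log^8n\big)\,.\label{eq-gain}
\end{align}
\end{lemma}
\begin{proof}
{\bf Step 1.} For $n/2\leq k\leq n$ we have $|\mu_k-\mu_n|\leq C_1$. Place the origin of $\cK$ at $\mu_n-C_1$. Then \eqref{eq-linear} and \eqref{eq-Qleft} give $|D_{k+1}|\leq\cK|D_k|+|\cR_k|$, which we iterate from $k=\lceil n/2\rceil$. Apply the second bound of Lemma \ref{lem-killed} to the initial value and to the first term of $\cE_k$, and the first bound to the second term of $\cE_k$. This gives
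$$|D_n(y)|\leq C(1+z_+)\Big(n^{-3/2-\alpha}+\sum_{j=1}^n\big(j^{-3/2}n^{-5/2}+j^{-1/2}n^{-7/2}\log n\big)\Big)\,,$$
and \eqref{eq-point} follows since $\alpha\leq1$. Far to the left we will use instead the boundedness of $w_n-\tw_n$, which gives $|D_n|\leq Cx^{-1/2}\mathrm e^{cz}$ and so
\begin{equation}\label{eq-farleft}
\|D_n\one_{\{z<-\log^2n\}}\|_n=O(n^{-10})\,.
\end{equation}

\medskip\noindent
{\bf Step 2.} Let $U_n=GD_n-D_{n+1}$ and $\omega_n(y)=(1+|z|)(1+|z|/\sqrt n)^4$. Note that $\int|f|\omega_n\leq\|f\|_n$ and $\omega_n(y)\leq\omega_n(y')(1+|y-y'|)^5$. We claim that
\begin{equation}\label{eq-U}
\int|U_n|\,\omega_n\,dy\leq Cn^{-3/2-\alpha}\log^6n\,.
\end{equation}
Indeed,
$$U_n(y)=\cR_n(y)+\int p(y-y')\big(1-\theta(xx')Q_n(y')\big)D_n(y')\,dy'\,.$$
By Proposition \ref{prop-residual}, the residual contributes $O(n^{-5/2}\log n)$ to \eqref{eq-U}. The range $|z'|\leq\log^2n$ contributes $O(n^{-3/2-\alpha}\log^6n)$ by \eqref{eq-point}, and the range $z'<-\log^2n$ is covered by \eqref{eq-farleft}. For $z'>\log^2n$, \eqref{eq-theta} and \eqref{eq-Qright} give $1-\theta Q_n\leq Cn^{-2}$ unless $x\leq x_n/2$, in which case $|y-y'|\geq n/2$. So this last range contributes $O(n^{-2}\|D_n\|_n)$, and the claim follows.

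Now $\int zGD_n=M_1(n)$ and $\int(z^3-3(n+1)z)GD_n=M_3(n)$. Moving the center from $\mu_n$ to $\mu_{n+1}=\mu_n+O(1/n)$ changes these two integrals by $O(n^{-3/2}\|D_n\|_n)$ and $O(n^{-1/2}\|D_n\|_n)$ respectively. Since $|z|^3+n|z|\leq Cn\omega_n$, the bound \eqref{eq-moments} follows from \eqref{eq-U}.

\medskip\noindent
{\bf Step 3.} Let $\cO f(y)=f(y)-f(2\mu_n-y)$. By \eqref{eq-point} and \eqref{eq-farleft},
\begin{equation}\label{eq-odd}
\|D_n\|_n\leq\|\cO D_n\|_n+2\|D_n\one_{\{z<0\}}\|_n\leq\|\cO D_n\|_n+Cn^{-1-\alpha}\log^2n\,.
\end{equation}
We estimate $\cO D_n$ through the formula
$$D_n=G^{n-m}D_m-\sum_{k=m}^{n-1}G^{n-1-k}U_k\,.$$
The image under $\cO G^j$ of a unit mass at $\mu_n+s$ is $q_{j,s}(z)=p_j(z-s)-p_j(z+s)$. It satisfies
\begin{align}
\|q_{j,s}\|_n&\leq C\sqrt{\tfrac n{j+1}}\,(1+|s|)\big(1+\tfrac{|s|}{\sqrt n}\big)^4&&\mbox{for }0\leq j\leq n\,,\label{eq-q1}\\
\|q_{j,s}+2sp_j'+\tfrac13s^3p_j'''\|_n&\leq Cn^{-2}|s|^5&&\mbox{for }n/2\leq j\leq n\,,\label{eq-q2}
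\end{align}
where $q_{0,s}$ is understood as a measure. To see this, use Taylor's formula and $\|p_j^{(i)}\|_n\leq C\sqrt n\,j^{-i/2}$ when $|s|<\sqrt j$, and bound each term separately when $|s|\geq\sqrt j$.

Since $|\mu_k-\mu_n|\leq C\log n$ for $m\leq k\leq n$, the bounds \eqref{eq-q1} and \eqref{eq-U} give
$$\sum_{k=m}^{n-1}\|\cO G^{n-1-k}U_k\|_n\leq C\log^7n\sum_{k=m}^{n-1}\sqrt{\tfrac{n}{n-k}}\;k^{-3/2-\alpha}\leq Cm^{-1/2-\alpha}\log^8n\,.$$
With $s=y-\mu_n$, the bound \eqref{eq-q2} gives
$$\|\cO G^{n-m}D_m\|_n\leq C\Big|\int sD_m\Big|+\frac Cn\Big|\int s^3D_m\Big|+\frac C{n^2}\int|s|^5|D_m|\,.$$
The first integral is $M_1(m)+O(m^{-1/2-\alpha}\log n)$, and the second is $M_3(m)+3mM_1(m)+O(m^{1/2-\alpha}\log n)$. The third is $O(m^{2-\alpha})$, and $n^2\geq m^{8/3}$. Together with \eqref{eq-odd}, this proves \eqref{eq-gain}.
\end{proof}

We now choose the constant $\mu_*$ so that the first moment vanishes in the limit.

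\begin{prop}\label{prop-D}
There is a choice of $\mu_*$ for which $|D_n(y)|\leq C(1+z_+)n^{-5/2}$.
\end{prop}
\begin{proof}
First let $\mu_*$ be arbitrary, and write $v_n=J_nw_n$. By \eqref{eq-union} we have $\|v_n\|_n\leq C\sqrt n$, and by \eqref{eq-Jtw} we have $\|J_n\tw_n\|_n\leq C$. So Lemma \ref{lem-boot} applies with $\alpha=-1/2$. It yields $M_1(m)=O(\log^7m)$ and $M_3(m)=O(m\log^6m)$, and thus $\|D_n\|_n=O(\log^8n)$. Hence the lemma applies with $\alpha=-1/4$. It follows that $M_1(n)$ has a limit $M_1(\infty)$, and that $\int v_n=O(n^{-1/4})$. By \eqref{eq-Jtw} and Lemma \ref{lem-outer}(a), $\int zJ_n\tw_n\to\beta\sqrt{\pi/2}$. Also $\int_{y<0}|y|v_n\to0$, as one sees by splitting the integral at $y=-\log^2n$ and using $w_n\leq1$. Therefore
\begin{equation}\label{eq-Mstar}
M_*:=\lim_{n\to\infty}\int y_+v_n(y)\,dy=M_1(\infty)+\beta\sqrt{\pi/2}\,.
\end{equation}
The number $M_*$ does not depend on $\mu_*$.

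We claim that $M_*>0$. By \eqref{eq-conj}, $v_{n+1}\geq G_n\big(\frac{g(w_n)}{bw_n}v_n\big)$. For $y\geq0$ and $y'\geq\frac2c\log n$, the bounds \eqref{eq-theta} and \eqref{eq-union} show that $\theta(xx')\frac{g(w_n(x'))}{bw_n(x')}\geq1-Cn^{-2}$. Fix $n_0$ with $\prod_{n\geq n_0}(1-Cn^{-2})\geq\frac12$. Start the walk $W$ from $y_0$ at time $n_0$, and let $\vartheta$ be the first $j\geq n_0$ with $W_j<\frac2c\log j$. Then
$$\int y_+v_n(y)\,dy\geq\frac12\int v_{n_0}(y_0)\,\E[W_n;\vartheta>n\mid W_{n_0}=y_0]\,dy_0\,.$$
The expectation is nonnegative. By optional stopping, it is at least $y_0-\frac2c\E\log\vartheta$. For $y_0>0$, \eqref{eq-ballot} gives $\E\log\vartheta\leq C\log(n_0+y_0)$. So the expectation is at least $y_0/2$ for all large $y_0$, uniformly in $n$. Since $v_{n_0}>0$ on $(0,\infty)$, the claim follows.

We can thus choose $\mu_*$ so that $\beta\sqrt{\pi/2}=M_*$. By \eqref{eq-Mstar}, this means that $M_1(\infty)=0$. Suppose now that $\|D_n\|_n=O(n^{-\alpha})$ for some $\alpha\in[-\frac14,1]$. Summing \eqref{eq-moments} gives
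$$|M_1(m)|\leq Cm^{-1/2-\alpha}\log^6m\,,\qquad|M_3(m)|\leq C+Cm^{1/2-\alpha}\log^7m\,.$$
By \eqref{eq-gain}, $\|D_n\|_n\leq Cn^{-1}+Cn^{-3/8-3\alpha/4}\log^8n$. As $\frac38+\frac34\alpha\geq\alpha+\frac18$, we may replace $\alpha$ by $\min(1,\alpha+\frac1{10})$. After finitely many steps we reach $\alpha=1$, and \eqref{eq-point} completes the proof.
\end{proof}

\subsection{Convergence to the wave}

\begin{proof}[Proof of Theorem \ref{thm-front}]
Let $r_n(z)=w_n(x_n+z)-\phi(z)$. Proposition \ref{prop-D} states that
\begin{equation}\label{eq-w-tw}
|w_n(x)-\tw_n(x)|\leq Cn^{-1}\sqrt{x/x_n}\,(1+z_+)\,\mathrm e^{-cz}\,.
\end{equation}
Combined with \eqref{eq-tw-phi}, this gives, for every fixed $K$,
\begin{equation}\label{eq-r-right}
|r_n(z)|\leq C_Kn^{-1}(1+z_+)^3\mathrm e^{-cz_+}\quad\mbox{for }z\geq-K\,.
\end{equation}

To treat the far left, let $s_n=n\sup_{z\leq0}\mathrm e^{-z}|r_n(z)|$, which is finite by Lemma \ref{lem-wave}. For $x=x_{n+1}+z\geq0$, compare the equations
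$$1-w_{n+1}(x)=\int P(x,x')(1-w_n(x'))^b\,dx'\,,\qquad1-\phi(z)=\int p(z+c-z')(1-\phi(z'))^b\,dz'\,.$$
With $x'=x_n+z'$ we have $x-x'=z+c-z'+O(1/n)$. By Lemmas \ref{lem-kernel} and \ref{lem-wave}, for $z\leq0$,
$$|r_{n+1}(z)|\leq C\int\mathrm e^{-(z-z')^2/5}\,\big|g(w_n(x'))-g(\phi(z'))\big|\,dz'+\frac{C\mathrm e^{2z}}{1+x}\,.$$
The last term is $O(\mathrm e^z/n)$. For $x<0$ we have directly $|r_{n+1}(z)|\leq C\mathrm e^{2z}=O(\mathrm e^z/n)$. Let $\varepsilon=2(1-\phi(-K))$. By monotonicity and \eqref{eq-r-right}, both $w_n(x')$ and $\phi(z')$ are at least $1-\varepsilon$ when $z'\leq-K$ and $n$ is large. The difference in the integrand is then at most $b\varepsilon|r_n(z')|$. For $z'\geq-K$ it is at most $C_K\mathrm e^{z'}/n$. Hence $s_{n+1}\leq C\varepsilon s_n+C_K$, where $C$ does not depend on $K$. Taking $K$ large shows that $s_n$ is bounded. Since $u_n=g(w_n)$, $\Phi=g(\phi)$ and $c>1$, part (a) follows.

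We now know that $|r_n|\leq Cn^{-1}(1+z_+)^2\phi$ on $\R$. Differentiate the equations
$$w_{n+1}(x)=\mathrm e^{-x^2/2}+\int P(x,x')g(w_n(x'))\,dx'\,,\qquad\phi(z)=\int p(z+c-z')\Phi(z')\,dz'\,.$$
For $z\geq-(n+1)/2$, Lemma \ref{lem-kernel} gives
$$|r_{n+1}'(z)|\leq x\mathrm e^{-x^2/2}+C\int\mathrm e^{-(z-z')^2/5}\big(|r_n(z')|+n^{-1}\Phi(z')\big)\,dz'\leq Cn^{-1}(1+z_+)^2\phi(z)\,.$$
As $g$ and $g'$ are Lipschitz, part (b) follows.

Finally, fix $z\geq1$. Expanding \eqref{eq-tw} to third order by Lemma \ref{lem-outer}, and using \eqref{eq-w-tw}, we get
$$\limsup_{n\to\infty}\big|nr_n(z)+\tfrac A2z^3\mathrm e^{-cz}\big|\leq Cz^2\mathrm e^{-cz}\,,$$
with $C$ independent of $z$. As $z\to\infty$, we have $g'(\phi(z))\to b$ and $\Phi(z)\sim bAz\mathrm e^{-cz}$. This proves (c).
\end{proof}

\section{From inverse local time to cover time}\label{sec-real}

We keep the value of $\mu_*$ from Theorem \ref{thm-front}, and set $k=\lceil40\log_bn\rceil$. For $0\leq j\leq k$ and $\zeta\in\R^{V_j}$, define
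$$\Phi_j(z)=u_{n-j}\Big(x_n-cj-\frac j{2cn}+z\Big)\,,\qquad\Pi_j(\zeta)=\prod_{v\in V_j}(1-\Phi_j(\zeta_v))\,,\qquad\Pi(\zeta)=\prod_{v\in V_j}(1-\Phi(\zeta_v))\,.$$
Also let
$$\zeta^j(y)=(y+cj+\eta_v-\bar\eta_j)_{v\in V_j}\,,\qquad\Xi=b^{-k}\sum_{v\in V_k}(\eta_v-\bar\eta_k)^2-k\,.$$
A scalar added to a vector is added to each of its coordinates. The main work in this section is to prove the following representation.

\begin{prop}\label{prop-real}
Uniformly in $|y|\leq\log^2n$,
$$H_n(x_n+y)=\E\,\Pi_k\Big(\zeta^k(y)-\frac{\Xi}{2cn}\Big)+\tO(n^{-2})\,.$$
\end{prop}

We will use three Gaussian facts. First, the increments $\bar\eta_j-\bar\eta_{j-1}$ are independent centered Gaussian variables of variance $b^{-j}$. Second, $\bar\eta_k$ is independent of $(\eta_v-\bar\eta_k)_{v\in V_k}$, because $\mathrm{Cov}(\eta_v,\bar\eta_k)$ is the same for all $v\in V_k$ (this observation is from \cite{DRZ}). Third,
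\begin{equation}\label{eq-Xi}
(\E|\Xi|^q)^{1/q}\leq Cq\quad\mbox{for all }q\geq2\,.
\end{equation}
Indeed, $\Xi=b^{-k}\sum_v(\eta_v^2-k)-\bar\eta_k^2$, and the first term has variance $2b^{-2k}\sum_{u,v}\mathrm{Cov}(\eta_u,\eta_v)^2\leq C$. So $\Xi$ is a Gaussian polynomial of degree two that is bounded in $L^2$, and \eqref{eq-Xi} follows by hypercontractivity \cite[Chapter 5]{Janson}.

\subsection{The first $k$ levels}

\begin{lemma}\label{lem-product}
For $0\leq j\leq k$ and $\zeta\in\R^{V_j}$ with $\|\zeta\|_\infty\leq\log^3n$,
$$\|\nabla\Pi(\zeta)\|_1\leq C(1-\Pi(\zeta))\,,\qquad\|\nabla\Pi_j(\zeta)-\nabla\Pi(\zeta)\|_1\leq C(1+j)^3/n\,.$$
In particular, $\Pi_j$ is $C$-Lipschitz for the supremum norm on this cube.
\end{lemma}
\begin{proof}
The first bound follows from $|\Phi'|\leq C\Phi$ and $\sum_v\Phi(\zeta_v)\prod_{u\neq v}(1-\Phi(\zeta_u))\leq1-\Pi(\zeta)$. For the second, note that $x_{n-j}=x_n-cj+O(j/n)$. Thus Theorem \ref{thm-front}(b) gives
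$$|\Phi_j-\Phi|+|\Phi_j'-\Phi'|\leq\frac{C(1+j)}n(1+z_+)^2\,\Phi\leq\frac\Phi2\quad\mbox{for }|z|\leq\log^3n\,.$$
Interpolate linearly between $\Phi$ and $\Phi_j$ in every factor. Each interpolated factor lies in $[0,\mathrm e^{-\Phi/2}]$ and has derivative $O(\Phi)$. Put $\Lambda=\sum_v\Phi(\zeta_v)$. Differentiating in $\zeta$ and in the interpolation parameter removes at most two factors, so
$$\|\nabla\Pi_j-\nabla\Pi\|_1\leq\frac{C(1+j)}n\,(1+\Lambda)\,\mathrm e^{-\Lambda/2}\sum_v(1+(\zeta_v)_+)^2\,\Phi(\zeta_v)\,.$$
The terms of the sum with $\zeta_v\leq cj$ add up to at most $C(1+j)^2\Lambda$. The others add up to at most $Cb^j(1+j)^3\mathrm e^{-c^2j}\leq C$. The lemma follows.
\end{proof}

We next couple the local times on the first $k$ levels with the GFF, for all starting points at once. Regard the edges as unit intervals and extend $\eta$ to a Brownian motion along them. On each ray, let $R_s(x)$ solve the $0$-dimensional Bessel equation
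$$R_s(x)=x+\eta_s-\int_0^s\frac{du}{2R_u(x)}\,,$$
absorbed at $0$. By \eqref{eq-kernel}, the values $R_v(x)$ at the vertices have the law of $\{R_v\}$ under $\P_x$. Let $\cG$ be the event that $|\eta|\leq\log^2n$ everywhere on the first $k$ levels. A union bound gives $\P(\cG^c)=O(n^{-10})$. On $\cG$, uniformly in $|x-cn|\leq\log^4n$ and $v\in V_j$ with $j\leq k$,
\begin{equation}\label{eq-flow}
R_v(x)=x+\eta_v-\frac j{2cn}+\tO(n^{-2})\,,\qquad\partial_xR_v(x)=\exp\Big(\int_0^j\frac{du}{2R_u(x)^2}\Big)=1+\tO(n^{-2})\,.
\end{equation}

\begin{lemma}\label{lem-step}
Let $1\leq j\leq k$ and $\zeta\in\R^{V_{j-1}}$, with $\|\zeta\|_\infty\leq\frac12\log^3n$. For $v\in V_j$ with parent $u$, let $\zeta'_v=\zeta_u+c+N_v$, where the $N_v$ are i.i.d.\ standard Gaussian variables. Then
$$\Pi(\zeta)=\E\,\Pi(\zeta')\,,\qquad\Pi_{j-1}(\zeta)=\E\,\Pi_j(\zeta')+\tO(n^{-2})\,.$$
\end{lemma}
\begin{proof}
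The first identity restates $1-\Phi=(1-\phi)^b$. For the second, apply the recursion $1-u_{n-j+1}=(P(1-u_{n-j}))^b$ to each factor, and realize $P$ by one step of \eqref{eq-flow}. This gives $\Pi_{j-1}(\zeta)=\E\Pi_j(\zeta'')$, where $\|\zeta''-\zeta'\|_\infty=\tO(n^{-2})$ with probability $1-O(n^{-10})$. Lemma \ref{lem-product} completes the proof.
\end{proof}

\subsection{An identity at the root}

Let $\pi_j=\sum_{v\in V_j}d_v/(2|E|)$ be the stationary mass of level $j$. For a leaf $v$, put $\Sigma(s)=\P(X_s=\rho\mid X_0=v)/\pi_0$, with $\Sigma(s)=0$ for $s<0$. The last vertex to be visited is a leaf, so the strong Markov property gives
\begin{equation}\label{eq-Sigma}
\P(\tcov\leq s,\,X_s=\rho)=\pi_0\,\E\,\Sigma(s-\tcov)\,.
\end{equation}
The next lemma shows that the right side is very close to $\pi_0\P(\tcov\leq s)$.

\begin{lemma}\label{lem-root}
For $s>0$ we have $1-Cn/s\leq\Sigma(s)\leq1$. For $s\geq|E|$ we have $\P(X_s=\rho)\leq\pi_0(1+n^{-2})$.
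\end{lemma}
\begin{proof}
The level of $X_s$ is a birth and death chain with a drift toward $n$. Its hitting time $T_n$ of level $n$ has mean at most $Cn$ from any starting point. By reversibility, $\Sigma(s)=\P(X_s\in V_n)/\pi_n$ for the walk started at $\rho$, and $\pi_n\geq1/4$. Run the level chain from $0$ independently of a stationary copy until they meet, and together afterwards. It stays below the copy, and they have met by time $T_n$. Hence $0\leq\pi_n-\P(X_s\in V_n)\leq\P(T_n>s)\leq Cn/s$. Finally, the Markov property at $T_n$ and $\Sigma\leq1$ give $\P(X_s=\rho)\leq\pi_0+\P(T_n>s)$, and $\P(T_n>s)\leq2^{-\lfloor s/(Cn)\rfloor}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-real}]
Let $r=x_n+y$ with $|y|\leq2\log^2n$, and let $h=n^{-2}$. Define
$$I=\frac1{h\pi_0}\int_r^{r+h}\P\big(\tcov\leq|E|s^2,\ X_{|E|s^2}=\rho\big)\,ds\,,$$
and define $I'$ in the same way, with $\tcov>|E|s^2$ in place of $\tcov\leq|E|s^2$. By \eqref{eq-Sigma} and Lemma \ref{lem-root},
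\begin{equation}\label{eq-sandwich}
H_n(r-h)-n^{-2}\leq I\leq H_n(r+h)\,,\qquad I+I'\leq1+n^{-2}\,.
\end{equation}
For every nonnegative process $f$ we have $\int f(s)\one_{\{X_s=\rho\}}ds=d_\rho\int f(\tau(t))\,dt$. Under $\P_x$, write $Y=\sqrt{\tau(x^2/2)/|E|}$, and let $\mathcal C$ be the event that the tree is covered by time $\tau(x^2/2)$. Since $\pi_0=d_\rho/(2|E|)$, a change of variables gives the exact identity
\begin{equation}\label{eq-identity}
I=\frac1h\int_0^\infty\E_x\Big[\frac xY\,;\ \mathcal C,\ Y\in[r,r+h]\Big]\,dx\,.
\end{equation}
The same identity holds for $I'$, with $\mathcal C^c$ in place of $\mathcal C$. We bound both $I$ and $I'$ from below.

\medskip\noindent
{\bf Step 1.} Let $Y_j=(b^{-j}\sum_{v\in V_j}R_v^2)^{1/2}$, so that $Y^2=\sum_j\pi_jY_j^2$. The sequence $Y_j^2$ is a martingale whose $j$-th increment has variance $4x^2b^{-j}$. Also $\sum_{j<k}\pi_j\leq Cb^{k-n}$. Hence $\E_x(Y^2-Y_k^2)^2\leq Cx^2b^{-k}$, and for $x\leq2cn$,
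$$\P_x\big(|Y^2-Y_k^2|>n^{-5}\big)\leq Cn^{-28}\,.$$
Let $\mathcal I=[r+n^{-5},r+h-n^{-5}]$. Restricting \eqref{eq-identity} to $|x-r|\leq2\log^2n$ and conditioning on the local times in the first $k$ levels, we obtain
\begin{equation}\label{eq-Ilower}
I\geq\frac1h\,\E\Big[\one_{\cG}\int_{|x-r|\leq2\log^2n}\frac x{r+h}\,\one_{\{Y_k(x)\in\mathcal I\}}\prod_{v\in V_k}\big(1-u_{n-k}(R_v(x))\big)\,dx\Big]-O(n^{-10})\,.
\end{equation}
Here $Y_k(x)$ is computed from the coupled field $R_v(x)$.

\medskip\noindent
{\bf Step 2.} The square $Y_k(x)^2$ is the squared average of the $R_v(x)$, $v\in V_k$, plus their empirical variance. On $\cG$, \eqref{eq-flow} therefore gives
$$Y_k(x)=x+\bar\eta_k+\frac{\Xi}{2cn}+\tO(n^{-2})\,,\qquad\partial_xY_k(x)=1+\tO(n^{-2})\,.$$
So the points $x$ that contribute to \eqref{eq-Ilower} form an interval of length $h(1+\tO(n^{-2}))$. On this interval,
$$\frac x{r+h}=1-\frac{\bar\eta_k}r+\tO(n^{-2})\,,\qquad R_v(x)=x_n-ck-\frac k{2cn}+\zeta^k_v(y)-\frac\Xi{2cn}+\tO(n^{-2})\,.$$
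Let $\Gamma(y)$ denote the expectation in the statement of the proposition. By Lemma \ref{lem-product},
$$I\geq\E\Big[\Big(1-\frac{\bar\eta_k}r\Big)\Pi_k\Big(\zeta^k(y)-\frac\Xi{2cn}\Big)\Big]-\tO(n^{-2})=\Gamma(y)-\tO(n^{-2})\,,$$
because $\bar\eta_k$ is centered and independent of $(\zeta^k(y),\Xi)$.

The same two steps give $I'\geq1-\Gamma(y)-\tO(n^{-2})$. By the last inequality in \eqref{eq-sandwich}, we get $I=\Gamma(y)+\tO(n^{-2})$. Lemma \ref{lem-product} also shows that $\Gamma(y\pm h)=\Gamma(y)+O(n^{-2})$. The first two inequalities in \eqref{eq-sandwich}, applied at $r+h$ and at $r-h$, complete the proof.
\end{proof}

\subsection{The rate of convergence}

\begin{proof}[Proof of \eqref{eq-main}]
Let $F_j(y)=\E\Pi(\zeta^j(y))$ and $F_\infty(y)=F(y+\mu_*)$. By \eqref{eq-Z} and $\lambda=\lambda_0\mathrm e^{c\mu_*}$,
$$F_j(y)=\E\exp\big(-\lambda_0Z\mathrm e^{c\bar\eta_j}\mathrm e^{-cy}\big)\,,\qquad F_\infty(y)=\E\exp\big(-\lambda_0Z\mathrm e^{c\bar\eta}\mathrm e^{-cy}\big)\,.$$
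It follows that
\begin{equation}\label{eq-Fk}
\sup_y|F_k(y)-F_\infty(y)|\leq c\,\E|\bar\eta-\bar\eta_k|=O(n^{-20})\,.
\end{equation}
Let $|y|\leq\log^2n$, and put $\Delta_j=\E(\Pi_j-\Pi)(\zeta^j(y))$. By Proposition \ref{prop-real}, Lemma \ref{lem-product} and \eqref{eq-Xi},
$$H_n(x_n+y)=F_k(y)+\Delta_k+O(1/n)\,.$$
Lemma \ref{lem-step} gives $\Delta_{j-1}=\E(\Pi_j-\Pi)(\zeta^j(y)+\bar\eta_j-\bar\eta_{j-1})+\tO(n^{-2})$. Since $\E|\bar\eta_j-\bar\eta_{j-1}|\leq b^{-j/2}$, Lemma \ref{lem-product} yields
$$|\Delta_j-\Delta_{j-1}|\leq C(1+j)^3b^{-j/2}n^{-1}+\tO(n^{-2})\,.$$
Also $\Delta_0=\Phi(y)-u_n(x_n+y)=O(1/n)$ by Theorem \ref{thm-front}(a). Summing over $j\leq k$, we get $\Delta_k=O(1/n)$. Hence $|H_n(x_n+y)-F_\infty(y)|\leq C/n$ for $|y|\leq\log^2n$.

Let $\Theta=c^{-1}(\mathsf G+\log(\lambda_0Z))$, where $\mathsf G$ is a standard Gumbel variable independent of $\eta$. Then $\P(\Theta>z)=\Phi(z)$, and $F_\infty$ is the distribution function of $\Theta+\bar\eta$. By Lemma \ref{lem-wave}, this variable has exponential tails. The estimate therefore extends to $|y|>\log^2n$ by monotonicity. As $x_n=m_n+\mu_*$, this is \eqref{eq-main}.
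\end{proof}

\begin{proof}[Proof of \eqref{eq-optimal}]
Suppose that along a subsequence there are shifts $\varepsilon_n$ with
$$\sup_y|H_n(x_n+y)-F_\infty(y-\varepsilon_n)|=o(1/n)\,.$$
The function $F_\infty$ has a positive continuous derivative, so \eqref{eq-main} forces $\varepsilon_n=O(1/n)$. Fix $y\geq2$. The constants $C$ below do not depend on $y$. Let $\chi$ be an independent copy of $\bar\eta_k$, and let $\zeta^*=(y+ck+\eta_v)_{v\in V_k}$. Then $(\zeta^k(y+\chi),\Xi)$ has the same law as $(\zeta^*,\Xi)$. We compute $\E H_n(x_n+y+\chi)$ in two ways.

By \eqref{eq-Z}, $\E F_k(y+\chi)=\E\Pi(\zeta^*)=1-\Phi(y)$, and likewise with $y-\varepsilon_n$ in place of $y$. So our assumption and \eqref{eq-Fk} give
\begin{equation}\label{eq-way1}
|\E H_n(x_n+y+\chi)-1+\Phi(y)|\leq Cn^{-1}\Phi(y)+o(1/n)\,.
\end{equation}
On the other hand, Proposition \ref{prop-real} gives $\E H_n(x_n+y+\chi)=\E\Pi_k(\zeta^*-\frac\Xi{2cn})+\tO(n^{-2})$. Applying Lemma \ref{lem-step} $k$ times gives $\E\Pi_k(\zeta^*)=1-u_n(x_n+y)+\tO(n^{-2})$. On $\cG$ we have $\Xi=\tO(1)$, so by Lemma \ref{lem-product},
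$$\Big|\Pi_k\Big(\zeta^*-\frac\Xi{2cn}\Big)-\Pi_k(\zeta^*)\Big|\leq\frac Cn\,|\Xi|\,(1-\Pi(\zeta^*))+\tO(n^{-2})\,.$$
H\"older's inequality and \eqref{eq-Xi} with $q=y$ give $\E[|\Xi|(1-\Pi(\zeta^*))]\leq Cy\,\Phi(y)^{1-1/y}\leq Cy\,\Phi(y)$. Hence
\begin{equation}\label{eq-way2}
|\E H_n(x_n+y+\chi)-1+u_n(x_n+y)|\leq Cn^{-1}y\,\Phi(y)+o(1/n)\,.
\end{equation}
By \eqref{eq-way1} and \eqref{eq-way2}, $n|u_n(x_n+y)-\Phi(y)|\leq Cy\,\Phi(y)+o(1)$ along the subsequence. For large $y$ this contradicts Theorem \ref{thm-front}(c). The proof of Theorem \ref{thm-main} is complete.
\end{proof}

\subsection{The expected cover time}

\begin{proof}[Proof of Theorem \ref{thm-mean}]
Let $\tau^+$ be the first return to $\rho$ after $\tcov$. The expected time to move from a vertex of level $j$ to its parent is $O(b^{n-j})$, so $\E\tau^+=\E\tcov+O(|E|)$. Since $\tau^+$ is a stopping time of finite mean at which the walk is at its starting point, the expected time spent at $\rho$ before $\tau^+$ is $\pi_0\E\tau^+$ (see \cite[Chapter 2]{AF}). Thus
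$$\frac{\E\tau^+}{|E|}=2\,\E L^\rho_{\tcov}=\int_0^\infty2x\,u_n(x)\,dx=\int_0^\infty2x\,\Phi(x-x_n)\,dx+O(1)\,,$$
where the last step uses Theorem \ref{thm-front}(a). With $\Theta$ as above, the last integral equals $\E(x_n+\Theta)_+^2=(x_n+\E\Theta)^2+O(1)$. Now $F$ is the distribution function of $\Theta+\bar\eta+\mu_*$, and $\E\bar\eta=0$. So $x_n+\E\Theta=m_n+\bar y$, and
$$\E\tcov=|E|\big((m_n+\bar y)^2+O(1)\big)\,.$$
Expanding the square by \eqref{eq-mn} gives the stated formula.
\end{proof}

\end{document}
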